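\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\sa}{\mathsf a}
\newcommand{\ssb}{\mathsf b}
\newcommand{\ssc}{\mathsf c}
\newcommand{\sd}{\mathsf d}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Krickeberg mixing for $\Z$-extensions of Gibbs Markov semiflows under optimal moment conditions}
\author{Claude}
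\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An aperiodic $\Z$-extension of a Gibbs Markov semiflow is Krickeberg mixing as soon as the roof and the displacement are integrable and the displacement has an even distribution. No regular variation is needed. Without evenness this is false, and for centred displacements in $L^p$, $1\le p\le 2$, we find the optimal moment condition on the roof. For $\Z^d$-extensions with a stable limit law we obtain the exact rate under a sharp tail condition on the roof.
\end{abstract}

\section{Introduction and main results}\label{sec-intro}

Spatially periodic systems, such as Lorentz flows in a tube, are modelled by $\Z$-extensions of suspension flows. We ask how little has to be known about the duration and the length of a single step in order to conclude that such a flow mixes.

Let $(Y,F,\alpha,\mu)$ be an ergodic probability preserving Gibbs Markov map~\cite[Ch.~4]{Aa}, with symbolic metric $d_\vartheta$, $\vartheta\in(0,1)$. A roof function $r:Y\to\R_+$ and a displacement function $\phi:Y\to\Z^d$ define the semiflow $\psi_t(y,q,s)=(y,q,s+t)$ on
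\[
\{(y,q,s)\in Y\times\Z^d\times\R_+: s\le r(y)\}/\sim,\qquad (y,q,r(y))\sim(Fy,q+\phi(y),0).
\]
It preserves the product $\mu_\psi$ of $\mu$, counting measure and Lebesgue measure. Write $r_n,\phi_n$ for the Birkhoff sums and $r^*=\int r\,d\mu$. Our standing assumption is that of Terhesiu~\cite{T}, without any moment condition on $\phi$.

\begin{itemize}
\item[(H0)] (i) The roof is integrable, $r\ge1$, and $r$ is Lipschitz on each element of $\alpha$ with a uniform constant. The function $\phi$ is constant on each element of $\alpha$.

(ii) For $(b,\theta)\in(\R\times[-\pi,\pi)^d)\setminus\{0\}$, the equation $e^{ibr+i\theta\cdot\phi}v=v\circ F$ has no measurable solution with $|v|=1$.
\end{itemize}

A \emph{cylinder set} is an arbitrary union of $\ell$-cylinders, for some $\ell$. For $A,B\subset Y$, $q\in\Z^d$ and $h\in C_c(\R)$, put
\[
U_{A,B}(h;t,q)=\sum_{n\ge0}\int_{A\cap F^{-n}B}h(r_n-t)1_{\{\phi_n=q\}}\,d\mu .
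\]
We say that $\psi_t$ is \emph{Krickeberg mixing} (after~\cite{K}) if there is a function $u>0$ such that
\begin{equation}\label{eq-mix}
\lim_{t\to\infty}u(t)^{-1}U_{A,B}(h;t,q)=\mu(A)\mu(B)\int_\R h
\end{equation}
for all cylinder sets $A$, all measurable $B$, and all $q,h$. Consider boxes $A_1=A\times\{q\}\times I$ and $B_1=B\times\{q'\}\times J$, with intervals $I\subset[0,\inf_Ar]$ and $J\subset[0,\inf_Br]$. Taking $h(s)=|I\cap(J+s)|$ in~\eqref{eq-mix} gives the familiar form
\begin{equation}\label{eq-box}
\lim_{t\to\infty}u(t)^{-1}\mu_\psi(A_1\cap\psi_t^{-1}B_1)=\mu_\psi(A_1)\mu_\psi(B_1).
\end{equation}
The same $h$ covers the boxes of~\cite{T}, whose heights may extend to the first return time to $Y\times\{0\}$.

Mixing is proved in~\cite{T} for $d=1$ under (H0) and the hypothesis
\[
\mu(\phi\ge t)=\mu(\phi\le-t)=\ell(t)t^{-p},\qquad \mu(r>t)=\ell(t)t^{-p}+O(t^{-\gamma}),
\]
where $p\in(1,2]$, $\gamma>2$ and $\ell$ is slowly varying. This is a special case of both (a) and (c) below.

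\begin{thm}\label{thm-main}
Assume (H0) with $d=1$, $\phi\in L^1$ and $\int\phi\,d\mu=0$. Each of the following conditions implies that $\psi_t$ is Krickeberg mixing.
\begin{itemize}
\item[(a)] $\mu(\phi=q)=\mu(\phi=-q)$ for all $q\in\Z$.
\item[(b)] For some $p\in[1,2)$ and $\eps>0$, we have $\phi\in L^p$ and $\int\exp(\eps r^{2/p-1})\,d\mu<\infty$.
\item[(c)] Either $\phi\in L^2$, or the law of $\phi$ is in the domain of attraction of a stable law of index $p\in(1,2]$.
\end{itemize}
\end{thm}

In (a) and (c) nothing is required of $r$ beyond (H0). Condition (a) concerns only the law of $\phi$, and not the dynamics or the joint law of $(r,\phi)$. One might hope that (a)--(c) can be dropped altogether. They cannot, and (b) is optimal for every $p$.

\begin{thm}\label{thm-sharp}
Let $p\in[1,2)$ and let $\kappa\ge0$ be any function with $\kappa(s)=o(s^{2/p-1})$ as $s\to\infty$. There are a Bernoulli shift and a pair $(r,\phi)$ satisfying (H0) with $d=1$,
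\[
\phi\in L^p,\qquad \int\phi\,d\mu=0,\qquad \int e^{\kappa(r)}\,d\mu<\infty,
\]
such that \eqref{eq-box} fails for every choice of $u$.
\end{thm}

When $\phi_n$ has a limit law we can identify $u$, in every dimension and for every index. We assume
\begin{itemize}
\item[(S)] For some $p\in(0,2]$ and some function $a_t$, regularly varying of index $1/p$, the sequence $\phi_n/a_n$ converges in distribution to a strictly $p$-stable law on $\R^d$ with density $\Phi$.
\end{itemize}
We may take $a_t$ continuous and strictly increasing. Set $\rho(t)=a_t^{-d}$ and $M(t)=\sup_{1\le s\le t}s\rho(s)$. The condition on the roof is
\begin{itemize}
\item[(T)] $\mu(r>t)\,M(t)=o(\rho(t))$ as $t\to\infty$.
\end{itemize}
If $d<p$, or if $t\rho(t)$ has a positive finite limit, then (T) follows from $r\in L^1$. If $t\rho(t)$ is bounded, then (T) says that $\mu(r>t)=o(\rho(t))$.

\begin{thm}\label{thm-rate}
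(a) Assume (H0), (S) and (T). For all cylinder sets $A$, measurable $B$ and $h\in C_c(\R)$, uniformly in $q\in\Z^d$,
\[
a_t^d\,U_{A,B}(h;t,q)=(r^*)^{d/p-1}\,\Phi\big((r^*)^{1/p}q/a_t\big)\,\mu(A)\mu(B)\int_\R h+o(1).
\]
In particular, if $\Phi(0)>0$, then $\psi_t$ is Krickeberg mixing with $u(t)=(r^*)^{d/p-1}\Phi(0)a_t^{-d}$.

(b) Take any law on $\Z^d$ that charges $0$, whose support generates $\Z^d$, and whose i.i.d.\ sums satisfy (S) with $t\rho(t)\to0$. There is a Bernoulli example satisfying (H0), in which $\phi$ has this law and $\mu(r>t)=O(\rho(t))$, such that \eqref{eq-box} fails for every $u$.
\end{thm}

\begin{rmk}
Part (a) includes the $\Z^2$-extensions anticipated in~\cite{T}. For instance, when $d=2$ and $a_t=\sqrt{t\log t}$, it applies as soon as $\mu(r>t)=o(1/(t\log t))$. Part (b), for an even law on $\Z$ with $a_t=t\log t$, shows that the integrability of $\phi$ in Theorem~\ref{thm-main}(a) cannot be weakened to recurrence.
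\end{rmk}

\begin{rmk}
In cases (a) and (b) of Theorem~\ref{thm-main} we obtain lower bounds for $u$, but no closed formula. Our optimality statements concern moment and tail conditions. We do not characterize the individual pairs $(r,\phi)$ that mix.
\end{rmk}

Besides~\cite{T}, the closest results for flows are the following. Dolgopyat and N\'andori~\cite{DN} treat square integrable data. Aaronson and Terhesiu~\cite{AT} treat stable displacements over bounded roofs, and P\`ene and Terhesiu~\cite{PT} the infinite horizon Lorentz flow. Recently, Melbourne, P\`ene and Terhesiu~\cite{MPT} proved a mixing local limit theorem for Gibbs Markov semiflows in which observable and roof are jointly regularly varying and nondegenerate, with index $p\in(1,2]$, under a further hypothesis when $d\ge p^2$. They also cover nonlattice observables and invertible systems, which we do not consider. Berger~\cite{Be} has related renewal theorems for i.i.d.\ lattice vectors in a joint domain of attraction.

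All these works use a limit law for the displacement, and either a limit law for the roof or a bound on it. Theorem~\ref{thm-rate} needs a limit law for $\phi$ alone. For roofs with tail of order $t^{-p}$ and $a_t=t^{1/p}$, condition (T) reduces to the threshold $d<p^2$ of~\cite{MPT}. Parts (a) and (b) of Theorem~\ref{thm-main} use no limit law at all. In this respect they are closer to the discrete time ratio limit theorems for random walks~\cite{CE,St,DS}, and to those of Gomez and Terhesiu~\cite{GT} for Gibbs Markov maps with a symmetry. Theorem~\ref{thm-sharp} shows that an unbounded roof is a real obstruction to such theorems.

\medskip\noindent{\bf Notation:}
The relation $x\ll y$ means $x\le Cy$, and $x\asymp y$ means $x\ll y\ll x$. Positive constants $c,C$ may change from line to line. For $K\subset\R\times\Z^d$ we write $K+t=K+(t,0)$ and $K^\eta=K+([-\eta,\eta]\times\{0\})$.

\section{Strategy and proof of Theorem~\ref{thm-main}}\label{sec-strat}

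The proof in~\cite{T} rests on an estimate for $\mu(t\le\tau\le t+1)$, where $\tau$ is the first return time to $Y\times\{0\}$. That estimate can fail for an integrable roof, since $\mu(r=t,\ \phi=0)$ may be nearly as large as $1/t$ along a sequence. We work instead with the measures on $\R\times\Z^d$ given by
\[
U_{A,B}(E)=\sum_{n\ge0}\mu\big(y\in A\cap F^{-n}B:\ (r_n,\phi_n)(y)\in E\big),\qquad U=U_{Y,Y}.
\]
The first step, proved in Section~\ref{sec-ratio}, reduces mixing to a crude lower bound.

\begin{prop}\label{prop-crit}
Assume (H0). Let $K_0\subset\R\times\Z^d$ be compact and put $U_0(t)=U(K_0+t)$. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $\liminf_{t\to\infty}tU_0(t)>0$.
\item[(ii)] For some $\gamma\in(0,1]$ and $\eps_0>0$, we have $\int e^{\eps_0r^\gamma}d\mu<\infty$ and $U_0(t)\ge e^{-o(t^\gamma)}$.
\end{itemize}
Then $\psi_t$ is Krickeberg mixing.
\end{prop}

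The two lower bounds are proved in Sections~\ref{sec-even} and~\ref{sec-loops}. Both assume (H0), $d=1$, $\phi\in L^1$ and $\int\phi\,d\mu=0$.

\begin{prop}\label{prop-even}
If the law of $\phi$ is even, then $t\,U([t-1,t+1]\times\{0\})\to\infty$.
\end{prop}

\begin{prop}\label{prop-loops}
If $\phi\in L^p$ with $1\le p<2$, there is $H>0$ such that
\[
U([t-H,t+H]\times\{0\})\ge\exp(-o(t^{2/p-1})).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Case (a) follows from Propositions~\ref{prop-crit}(i) and~\ref{prop-even}, and case (b) from Propositions~\ref{prop-crit}(ii) and~\ref{prop-loops}. In case (c), Lemma~\ref{lem-domain} below gives (S) with $p>1$, so that $\Phi(0)>0$ and (T) holds. Now apply Theorem~\ref{thm-rate}(a).
\end{proof}

We end this section with some symbolic notation. Identify $Y$ with an irreducible topological Markov chain on the alphabet $\alpha$. Let $g=d\mu/d(\mu\circ F)$ and $g_n=\prod_{j<n}g\circ F^j$, with $r$ and $g$ extended by continuity. All words are admissible. For a word $w$ of length $|w|=n$, let $\mu(w)$ be the measure of the cylinder $[w]$, let $\phi(w)$ be the value of $\phi_n$ on it, and let $r(w)=\inf_{[w]}r_n$. There is $C_0$ such that:
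\begin{itemize}
\item[(W1)] If $y,y'$ share their first $n+\ell$ symbols, then $r_n$ and $\log g_n$ differ at $y,y'$ by at most $C_0\vartheta^\ell$. Hence $0\le r(ww')-r(w)-r(w')\le2C_0$.
\item[(W2)] $g_n\asymp\mu(w)$ on $[w]$. Hence $\mu([w]\cap F^{-n}B)\ll\mu(w)\mu(B)$, and $\mu(ww')\asymp\mu(w)\mu(w')$ whenever $ww'$ is a word.
\item[(W3)] There is a finite set $\mathcal C$ of nonempty words such that any two symbols $\sa,\sa'$ are joined by a word $\sa\ssc\sa'$ with $\ssc\in\mathcal C$.
\end{itemize}
The first two are bounded distortion. For (W3), choose a finite set of symbols of measure close to $1$. Every symbol has a successor in this set, by big images. It also has a predecessor there, by (W2) and $\sum_{Fy'=y}g(y')=1$. Irreducibility does the rest.

\section{Periodic orbits and proof of Proposition~\ref{prop-crit}}\label{sec-ratio}

We compare $U_{A,B}$ with the locally finite measures
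\[
Z_P=\sum_{n\ge1}\ \sum_{y\in P,\ F^ny=y}g_n(y)\,\delta_{(r_n(y),\phi_n(y))},\qquad Z=Z_Y .
\]
The idea of discarding exponentially rare orbits goes back to Chung and Erd\H os~\cite{CE}; large deviations are used for a similar purpose in~\cite{DS}. In this section $\mathrm{neg}(t)$ denotes any function that is $o(U_0(t))$.

\begin{lemma}\label{lem-equi}
For every cylinder set $P$, compact $K$ and $\eps>0$,
\[
|Z_P(K+t)-\mu(P)Z(K+t)|\le\eps Z(K+t)+\mathrm{neg}(t).
\]
\end{lemma}

\begin{proof}
Let $P$ be a union of $\ell$-cylinders, let $f=1_P-\mu(P)$, and let $f_n$ be its Birkhoff sums. The map $F$ permutes the points of period $n$ and preserves $g_n,r_n,\phi_n$ on them. So the weight $1_P(y)$ in $Z_P$ may be replaced by $\mu(P)+f_n(y)/n$. Points with $|f_n|\le\eps n$ contribute at most $\eps Z(K+t)$ to the difference. Since $f_n$ varies by at most $\ell$ on an $n$-cylinder, (W1) and (W2) bound the contribution of the others, for large $t$, by a multiple of
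\[
\mathcal E(t)=\sum_{n\ge1}\mu(E_n\cap\{r_n\ge t/2\}),\qquad E_n=\{|f_n|>\eps n-\ell\}.
\]
Let $L$ be the transfer operator and $\chi=(I-L)^{-1}Lf$, a bounded function (see Lemma~\ref{lem-spec}). Then $f=m+\chi\circ F-\chi$ with $m$ bounded and $Lm=0$. Azuma's inequality gives
\begin{equation}\label{eq-azuma}
\mu(|f_k|>\eps n/3)\ll e^{-cn}\qquad(k\le n).
\end{equation}

Assume (i). If $r_n\ge t/2$, some symbol $y_j$ with $j<n$ has $r(y_j)\ge c't/n$. At most $\ell$ terms of $f_n$ involve $y_j$. On $E_n$, for $n\ge6\ell/\eps$, either the terms before these or the terms after these have a sum of modulus greater than $\eps n/3$. By (W2) and~\eqref{eq-azuma},
\[
t\,\mathcal E(t)\ll t\sum_n ne^{-cn}\mu(r\ge c't/n)\ll\sum_nn^2e^{-cn}\int_{\{r\ge c't/n\}}r\,d\mu\longrightarrow0 .
\]

Assume (ii). By (W2) and subadditivity of $s\mapsto s^\gamma$, we have $\int e^{\eps_0r_n^\gamma}d\mu\le C^n$. Use Markov's inequality for $n\le\delta t^\gamma$, with $\delta$ small, and~\eqref{eq-azuma} for larger $n$. This gives $\mathcal E(t)\ll e^{-ct^\gamma}$.

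In both cases $\mathcal E(t)=\mathrm{neg}(t)$. The same estimates show that $\mu(r_n\ge t/2)=\mathrm{neg}(t)$ for each fixed $n$.
\end{proof}

\begin{lemma}\label{lem-close}
Let $K$ be compact.

(a) Let $A=[w_A]$ and $B=[w_B]$ be $\ell$-cylinders, and let $P=[w_B\ssc w_A]$ be a cylinder, where $\ssc$ may be empty. Put $m=|w_B\ssc|$ and $\eta=2C_0\vartheta^\ell$, and let $x$ be the value of $(r_m,\phi_m)$ at any point of $P$. For large $t$,
\[
\frac{U_{A,B}(K+t)}{\mu(A)\mu(B)}\le e^\eta\frac{Z_P(K^\eta+x+t)}{\mu(P)},\qquad
\frac{Z_P(K+x+t)}{\mu(P)}\le e^\eta\frac{U_{A,B}(K^\eta+t)}{\mu(A)\mu(B)} .
\]

(b) There are a compact $K'$ and a constant $C$ such that, for all cylinder sets $A$ and measurable $B$,
\[
U_{A,B}(K+t)\le C\mu(B)Z_A(K'+t)+\mathrm{neg}(t).
\]
\end{lemma}

\begin{proof}
(a) Only large $n$ contribute. The set $A\cap F^{-n}B$ is the disjoint union of the cylinders $[ww_B]$, where $|w|=n$ and $w$ begins with $w_A$. The map $w\mapsto y=(w_B\ssc w)^\infty$ is a bijection from these words onto the points of period $m+n$ in $P$. Since $\mu(ww_B)=\int_Bg_n(wz)\,d\mu(z)$, and similarly for $\mu(P)$, (W1) shows that, up to a factor in $[e^{-\eta},e^\eta]$,
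\[
g_{m+n}(y)=g_m(y)\,g_n(F^my)\quad\text{equals}\quad\frac{\mu(P)}{\mu(A)}\cdot\frac{\mu(ww_B)}{\mu(B)} .
\]
Also, for every $z\in[ww_B]$, the vector $(r_{m+n},\phi_{m+n})(y)-x-(r_n,\phi_n)(z)$ lies in $[-\eta,\eta]\times\{0\}$. Sum over $w$.

(b) Let $A$ be a union of $\ell$-cylinders. The terms with $n<\ell$ are $\mathrm{neg}(t)$. For a word $w$ with $|w|\ge\ell$ and $[w]\subset A$, use (W3) to form a periodic point $y=(w\ssc)^\infty\in A$. Then $\mu([w]\cap F^{-|w|}B)\ll\mu(B)g_{|w\ssc|}(y)$, and the Birkhoff sums change by a bounded amount. Each pair of a periodic point and a period arises at most $|\mathcal C|$ times.
\end{proof}

\begin{lemma}\label{lem-transl}
For every $x\in\R\times\Z^d$, compact $K$ and $\eps>0$,
\begin{equation}\label{eq-transl}
Z(K+t)\le(1+\eps)Z(K^\eps+x+t)+\mathrm{neg}(t).
\end{equation}
\end{lemma}

\begin{proof}
The set $\Gamma$ of those $x$ for which~\eqref{eq-transl} holds for all $K,\eps$ is a closed semigroup. Let $y=w^\infty$ be periodic and $x_w=(r_{|w|},\phi_{|w|})(y)$. Apply Lemma~\ref{lem-close}(a) with $w_A=w_B=w^j$, once with $\ssc$ empty and once with $\ssc=w$. The corresponding vectors $x$ can be taken to be $jx_w$ and $(j+1)x_w$. Combining the inequalities with Lemma~\ref{lem-equi} and taking $j$ large, we get $\pm x_w\in\Gamma$.

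It remains to show that the $x_w$ generate a dense subgroup, which is Liv\v sic's argument. Otherwise some $(b,\theta)\neq0$ satisfies $e^{i(b,\theta)\cdot x_w}=1$ for all $w$. Take $y$ with a dense orbit and set $v(F^ny)=e^{ibr_n(y)+i\theta\cdot\phi_n(y)}$. If $F^ny$ and $F^my$ share $\ell\ge1$ symbols, close up the orbit segment between them. Then (W1) gives $|v(F^ny)-v(F^my)|\ll\vartheta^\ell$. So $v$ extends continuously to $Y$, contradicting (H0)(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-crit}]
Put $u(t)=Z([t,t+1]\times\{0\})$. Any compact $K$ is covered by finitely many translates of $[\frac14,\frac34]\times\{0\}$, so Lemma~\ref{lem-transl} gives $Z(K+t)\ll u(t)+\mathrm{neg}(t)$. By Lemma~\ref{lem-close}(b), $U_0(t)\ll u(t)+\mathrm{neg}(t)$. Hence $U_0\ll u$, and $\mathrm{neg}(t)=o(u(t))$.

The measures $Z(\cdot+t)/u(t)$ are therefore locally bounded. By~\eqref{eq-transl}, every vague limit point is translation invariant, and so is the Haar measure giving mass $1$ to $[0,1]\times\{0\}$. By Lemma~\ref{lem-equi}, $Z_P(\cdot+t)/u(t)$ converges to $\mu(P)$ times this measure.

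Let $K=I\times\{q\}$ with $I$ a compact interval. If $A,B$ are $\ell$-cylinders, then Lemma~\ref{lem-close}(a) and (W3) show that the limit points of $U_{A,B}(K+t)/u(t)$ lie between
\[
e^{-\eta}(|I|-2\eta)\mu(A)\mu(B)\quad\text{and}\quad e^{\eta}(|I|+2\eta)\mu(A)\mu(B),\qquad\eta=2C_0\vartheta^\ell .
\]
By additivity the same holds for finite unions of $\ell$-cylinders. For any cylinder set $A$ and measurable $B$, Lemma~\ref{lem-close}(b) gives $\limsup U_{A,B}(K+t)/u(t)\le C_K\mu(A)\mu(B)$. Approximate $A$ from inside, and $B$ in measure, by finite unions of $\ell$-cylinders with $\ell$ large. We obtain $U_{A,B}(K+t)/u(t)\to\mu(A)\mu(B)|I|$, which implies~\eqref{eq-mix}.
\end{proof}

\section{Asymptotics of the perturbed transfer operator}\label{sec-spec}

As in~\cite{Th,T}, we perturb the transfer operator $L$ of $F$ by both $r$ and $\phi$. Let $\B$ be the space of bounded functions that are uniformly Lipschitz on the elements of $\alpha$, with its usual norm $\|\cdot\|$. Set
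\[
\|f\|_*=\sum_{\sa\in\alpha}\mu(\sa)\big(\sup\nolimits_\sa|f|+\operatorname{Lip}_\sa f\big),\qquad\text{so that}\quad\|L(fv)\|\ll\|f\|_*\|v\|.
\]

In Section~\ref{sec-even} we need some extra randomness, so we consider random vectors $X=rx_0+X'$ in $\R^k$. Here $x_0$ is a fixed vector, and the law of $X'$ given $y$ depends only on the first symbol of $y$. Along an orbit, the vectors $X'$ are drawn independently given $y$. The basic example is $X=(r,\phi)$. For $\xi\in\R^k$ define
\[
e_\xi(y)=\E[e^{i\xi\cdot X}\mid y],\qquad L_\xi v=L(e_\xi v).
\]
Call $\xi$ \emph{resonant} if $e^{i\xi\cdot X}v=v\circ F$ almost surely for some measurable $v$ on $Y$ with $|v|=1$. Expanding the square shows that
\begin{equation}\label{eq-energy}
L_\xi v=\lambda v\quad\Longrightarrow\quad\E|e^{i\xi\cdot X}v-v\circ F|^2=2\Re(1-\lambda)\|v\|_2^2 .
\end{equation}
The next lemma is standard, see~\cite{AD}; its proof is recalled in Appendix~\ref{app}.

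\begin{lemma}\label{lem-spec}
(a) The map $\xi\mapsto L_\xi$ is continuous, $\sup_n\|L_\xi^n\|$ is locally bounded, and $I-L_\xi$ is invertible unless $\xi$ is resonant.

(b) For small $\xi$, $L_\xi$ has a simple isolated eigenvalue $\lambda(\xi)$ with projection $\Pi_\xi$, both continuous in $\xi$. We have $|\lambda|\le1$, $\lambda(0)=1$ and $\Pi_0v=\int v\,d\mu$, and $I-L_\xi(I-\Pi_\xi)$ is invertible.

(c) If the $j$-th coordinate of $X$ is integrable, then $e_\xi$ (in the norm $\|\cdot\|_*$), $L_\xi$, $\Pi_\xi$ and $\lambda(\xi)$ have continuous partial derivatives in $\xi_j$, and $\partial_j\lambda(0)$ is $i$ times the mean of that coordinate.
\end{lemma}

\begin{lemma}\label{lem-exp}
Suppose that $X$ is integrable and that $0$ is an isolated resonant point. There is a bilinear form $\cQ$, real on real functions and with $|\cQ(f,f')|\ll\|f\|_*\|f'\|_*$, such that for small $\xi$,
\begin{align}
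\lambda(\xi)&=\E e^{i\xi\cdot X}+\cQ(e_\xi-1,e_\xi-1)+O(|\xi|^3),\label{eq-exp}\\
\Re(1-\lambda(\xi))&\gg|\xi|^2+\E(1-\cos\xi\cdot X).\label{eq-low}
\end{align}
\end{lemma}

\begin{proof}
Let $v=v_\xi$ be the eigenfunction with $\int v\,d\mu=1$, so that $v=1+O(|\xi|)$ in $\B$. Put $\mathcal Rf=(I-L)^{-1}(Lf-\int f\,d\mu)$, with the inverse taken on functions of mean zero. From $(I-L)(v-1)=(1-\lambda)v+L((e_\xi-1)v)$ we get
\[
v-1=\mathcal R(e_\xi-1)+O(|\xi|^2).
\]
Since $\lambda=\int e_\xi\,d\mu+\int(e_\xi-1)(v-1)\,d\mu$, formula~\eqref{eq-exp} holds with $\cQ(f,f')=\int f\,\mathcal Rf'\,d\mu$.

Suppose that $\Re(1-\lambda(\xi_j))=o(|\xi_j|^2)$ along a sequence with $\xi_j\to0$ and $\xi_j/|\xi_j|\to\eta$. Then $(v_{\xi_j}-1)/|\xi_j|\to i\chi$, where $\chi=\mathcal R\,\E[\eta\cdot X\mid y]$ is real. By~\eqref{eq-energy} and Fatou's lemma, $\eta\cdot X=\chi\circ F-\chi$. So every multiple of $\eta$ is resonant, a contradiction. Thus $\Re(1-\lambda)\gg|\xi|^2$. Finally,
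\[
\|e^{i\xi\cdot X}-1\|_2\le\|e^{i\xi\cdot X}v-v\circ F\|_2+O(|\xi|),
\]
and~\eqref{eq-energy} gives the rest of~\eqref{eq-low}.
\end{proof}

Summing over the number of steps with a smooth weight will spare us a local limit theorem for $r$. For $\omega\in C_c^\infty(0,\infty)$ and $t\ge1$, put $W_t(z)=\sum_{n\ge1}\omega(n/t)z^n$.

\begin{lemma}\label{lem-W}
Fix $N\ge1$. For $|z|\le1$,
\begin{equation}\label{eq-W}
|W_t(z)|+t^{-1}|W_t'(z)|\ll t(1+t|1-z|)^{-N}.
\end{equation}
If $t(1-z_t)\to\zeta$, then $t^{-1}W_t(z_t)\to\int\omega(s)e^{-s\zeta}ds$. For small $\xi$ we have $W_t(L_\xi)=W_t(\lambda(\xi))\Pi_\xi+O(t^{-N})$, and on compact sets of nonresonant points $W_t(L_\xi)=O(t^{-N})$.
\end{lemma}

\begin{proof}
The polynomial $(1-z)^NW_t(z)$ has $O(t)$ nonzero coefficients. They are $N$-th differences of $\omega(\cdot/t)$, hence $O(t^{-N})$. The same applies to $t^{-1}W_t'$, and this proves~\eqref{eq-W}. It also gives $W_t(T)=O(t^{1-N})$ for any power bounded operator $T$ with $I-T$ invertible. Apply this, with $N+1$ in place of $N$, to $T=L_\xi(I-\Pi_\xi)$ and to $T=L_\xi$. The limit is that of a Riemann sum.
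\end{proof}

As test functions we use the class $\cH$ of real functions $h(s)=\int\hat h(b)e^{ibs}db$ with $\hat h\in C^2_c(\R)$. They satisfy $|h(s)|\ll(1+s^2)^{-1}$ and $\int h=2\pi\hat h(0)$. Every function in $C_c(\R)$ lies between two elements of $\cH$ whose integrals are arbitrarily close (Appendix~\ref{app}).

\section{Even displacements and proof of Proposition~\ref{prop-even}}\label{sec-even}

For a symmetric random walk, the lower bound comes from writing a return probability as a sum of squares. Here reversing the steps changes the time they take. We therefore split $r$ into a part $\sigma$ that is nearly unaffected by reversal and a part $D$ that changes sign. We then count orbits whose initial and final pieces both have $\sigma$-duration close to $t/2$. On the Fourier side these two pieces give, approximately, the square of a real number. The piece between them gives a resolvent, which has positive real part, as in the energy form of potential theory.

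Let $\underline r(y)$ be the infimum of $r$ over the element of $\alpha$ containing $y$. Given $y$, let $r'$ have the law of $\underline r$ conditioned on $\{\phi=-\phi(y)\}$, and let $\zeta$ be independent and uniform on $[-\frac14,\frac14]$. Define
\[
D=\tfrac12(\underline r-r')+\zeta,\qquad\sigma=r-D,\qquad\sigma'=\tfrac12(\underline r+r').
\]
By evenness, $(\underline r,r',\phi)$ and $(r',\underline r,-\phi)$ have the same law. Hence
\begin{equation}\label{eq-sym}
(\sigma',D,\phi)\text{ and }(\sigma',-D,-\phi)\text{ have the same law.}
\end{equation}
Moreover $\sigma\ge\frac34$ and $\sigma-\sigma'$ is bounded. The vector $X=(\sigma,D,\phi)$ is integrable with mean $(r^*,0,0)$.

We apply Section~\ref{sec-spec} to $X$, writing $\xi=(\beta,b,\theta)$ with $|\theta|\le\pi$, and $\varrho=|(b,\theta)|$. Note that $\xi\cdot X=\beta r+(b-\beta)D+\theta\phi$. Because of $\zeta$, a resonant point has $\beta=b$, and then $\xi=0$ by (H0)(ii).

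\begin{lemma}\label{lem-mirror}
For small $\xi$,
\[
|1-\lambda(\xi)|\gg|\beta|+\varrho^2,\qquad
\Delta(\xi):=\big|\lambda(\beta,b,\theta)-\overline{\lambda(-\beta,b,\theta)}\big|\ll|\xi|\,|1-\lambda(\xi)|.
\]
\end{lemma}

\begin{proof}
Put $\chi=bD+\theta\phi$ and $\Psi=\E(1-\cos\chi)$. We have $\overline{\lambda(-\beta,b,\theta)}=\lambda(\beta,-b,-\theta)$, and we compare the expansions~\eqref{eq-exp} at $(\beta,b,\theta)$ and $(\beta,-b,-\theta)$.

By~\eqref{eq-sym}, the first terms differ by
\[
2i\,\E[e^{i\beta\sigma}\sin\chi]=2i\,\E[(e^{i\beta\sigma}-e^{i\beta\sigma'})\sin\chi]=O(|\beta|\varrho).
\]
For the second terms write $e_\xi-1=f_1+if_2+f_3$, where $f_1=\E[\cos\chi-1\mid y]$ and $f_2=\E[\sin\chi\mid y]$ are constant on elements of $\alpha$. Then $\|f_1\|_*=\Psi$, $\|f_2\|_*\ll\varrho$ and $\|f_3\|_*\ll|\beta|$. Reversing $(b,\theta)$ fixes $f_1$ and changes the sign of $f_2$, so the term $\cQ(f_2,f_2)$ cancels. Altogether,
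\begin{equation}\label{eq-Delta}
\Delta(\xi)\ll|\xi|\,(|\beta|+\Psi+\varrho^2).
\end{equation}
At $\beta=0$, \eqref{eq-low} and~\eqref{eq-Delta} give
\[
\Re(1-\lambda(0,b,\theta))\gg\Psi+\varrho^2,\qquad|\Im\lambda(0,b,\theta)|\ll\varrho(\Psi+\varrho^2).
\]
By Lemma~\ref{lem-spec}(c), $\lambda(\xi)=\lambda(0,b,\theta)+i\beta r^*+o(\beta)$ as $\xi\to0$. Therefore $|1-\lambda(\xi)|\gg|\beta|+\Psi+\varrho^2$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-even}]
Choose $h_0,h\in\cH$ such that $h_0\ge0$, $\int h_0=1$, $h$ is even, $h\le1_{[-1,1]}$ and $\int h>0$. Choose $\omega\ge0$ with $\omega(1/(2r^*))=1$, and let $z=1-1/t$. With $n=m+j+m'$, define
\[
\Sigma(t)=\sum_{m,m'\ge1,\ j\ge0}\omega(\tfrac mt)\,\omega(\tfrac{m'}t)\,z^j\,
\E\big[h_0(\sigma_m-\tfrac t2)\,h_0(\sigma_n-\sigma_{m+j}-\tfrac t2)\,h(r_n-t)1_{\{\phi_n=0\}}\big].
\]
Since $\sigma\ge\frac34$, for fixed $n$ the sums of the two factors $h_0$ over $m$ and over $m'$ are bounded. Hence $\Sigma(t)\le CU([t-1,t+1]\times\{0\})$, and it suffices to show that $t\Sigma(t)\to\infty$.

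By Fourier inversion and $r=\sigma+D$,
\begin{equation}\label{eq-Sigma}
\Sigma(t)=\frac1{2\pi}\int_{-\pi}^\pi\int_\R\hat h(b)\Big(\int_YT\mathcal GT1\,d\mu\Big)db\,d\theta,
\end{equation}
where
\[
T=\int_\R\hat h_0(\beta-b)e^{-it\beta/2}W_t(L_{\beta,b,\theta})\,d\beta,\qquad\mathcal G=(I-zL_{b,b,\theta})^{-1}.
\]
Fix $\delta$ so small that the preceding lemmas apply for $|\beta|,\varrho\le\delta$, and that the real function $\hat h$ is positive on $[-\delta,\delta]$. As $\|\mathcal G\|\ll t$, Lemma~\ref{lem-W} shows that the region $\varrho>\delta$ contributes $O(1/t)$ to~\eqref{eq-Sigma}. From now on $\varrho\le\delta$.

\emph{The outer pieces.} Set
\[
P=\frac1{2\pi}\Re\int_{-\delta}^\delta e^{-it\beta/2}W_t(\lambda(\xi))\,d\beta,\qquad E=\frac1{1+t\varrho^2},\qquad\varepsilon=(\varrho+t^{-1/2})E .
\]
We claim that
\begin{equation}\label{eq-TP}
|P|\ll E,\qquad\|T-P\Pi_0\|\ll\varepsilon .
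\end{equation}
Let $J(\xi)=t(1+t|\beta|+t\varrho^2)^{-4}$. Then $\int J\,d\beta\ll E$ and $\int|\xi|J\,d\beta\ll\varepsilon$. By Lemmas~\ref{lem-W} and~\ref{lem-mirror}, $|W_t(\lambda(\xi))|\ll J(\xi)$, which gives the first bound. Also $\hat h_0(\beta-b)\Pi_\xi=\frac1{2\pi}\Pi_0+O(|\xi|)$. So for the second bound it remains to estimate the imaginary part of the integral defining $P$, which equals
\[
\frac1{2i}\int_{-\delta}^\delta e^{-it\beta/2}\Big(W_t(\lambda(\beta,b,\theta))-W_t\big(\overline{\lambda(-\beta,b,\theta)}\big)\Big)d\beta .
\]
For small $\delta$, Lemma~\ref{lem-mirror} shows that the segment between the two arguments of $W_t$ stays at distance at least $\frac12|1-\lambda(\xi)|$ from $1$. By the bound on $W_t'$ in~\eqref{eq-W}, the integrand is $O(|\xi|J(\xi))$. This proves~\eqref{eq-TP}.

\emph{The middle piece.} Let $G=(1-z\lambda(b,b,\theta))^{-1}$ and $R=\Re(1/G)$. By~\eqref{eq-low},
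\[
R\gg t^{-1}+\varrho^2,\qquad\Re G=R|G|^2\ge0,\qquad|G|\le1/R .
\]
For large $t$, $\mathcal G=G\Pi_{b,b,\theta}+O(1)$, so that $\|\mathcal G\|\ll|G|$ and $\int\mathcal G1\,d\mu=G+O(\varrho|G|+1)$. With~\eqref{eq-TP}, this yields
\[
\int_YT\mathcal GT1\,d\mu=P^2G+O\big(|P|\varepsilon|G|+\varepsilon^2|G|+E^2\big).
\]
Now $C|P|\varepsilon|G|\le\frac12P^2R|G|^2+\frac12C^2\varepsilon^2/R$, and $\varepsilon^2/R\ll E^2$. Therefore
\[
\Re\int_YT\mathcal GT1\,d\mu\ge\tfrac12P^2\Re G-CE^2 .
\]
Since $\iint E^2\,db\,d\theta\ll1/t$, we conclude that
\begin{equation}\label{eq-pos}
t\Sigma(t)\ge ct\iint_{\varrho\le\delta}P^2\Re G\,db\,d\theta-C .
\end{equation}

\emph{Rescaling.} Put $\xi=(\beta',b',\theta')/t$. By Lemma~\ref{lem-spec}(c), $t(1-\lambda(\xi))\to-i\beta'r^*$. For fixed $(b',\theta')$, Lemma~\ref{lem-W} and dominated convergence give
\[
P\to\frac1{2\pi}\int e^{-i\beta'/2}\int\omega(s)e^{is\beta'r^*}ds\,d\beta'=\frac1{r^*},\qquad t^{-1}G\to\frac1{1-ib'r^*}.
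\]
The integrand in~\eqref{eq-pos} is nonnegative. By Fatou's lemma,
\[
\liminf_{t\to\infty}t\iint_{\varrho\le\delta}P^2\Re G\,db\,d\theta\ge\frac1{(r^*)^2}\iint_{\R^2}\frac{db'\,d\theta'}{1+(b'r^*)^2}=\infty.\qedhere
\]
\end{proof}

\section{Long loops and proof of Proposition~\ref{prop-loops}}\label{sec-loops}

From now on $X=(r,\phi)$ and $\xi=(b,\theta)$. Fix a symbol $\sa$. A \emph{path} is a possibly empty word $w$ such that $w\sa$ is a word beginning with $\sa$. A \emph{loop} is a path with $\phi(w)=0$. The \emph{mass} of a path is $\nu(w)=\mu(w\sa)$. By (W2), $\nu(ww')\asymp\nu(w)\nu(w')$ for paths $w,w'$. Let $V(T,q)$ be the total mass of the paths with $r(w)\le T$ and $\phi(w)=q$, and let $V(T)=V(T,0)$.

\begin{lemma}\label{lem-V}
$V(T)\ll\sqrt T$ for $T\ge1$, and $V(T)/T^{1-1/p}\to\infty$.
\end{lemma}

\begin{proof}
By~\eqref{eq-low} and Lemma~\ref{lem-W},
\[
\sum_n\omega(n/m)\mu(\phi_n=0)\ll1+\int m(1+m\theta^2)^{-1}d\theta\ll\sqrt m .
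\]
Summing over dyadic $m$ and using $r\ge1$ gives the upper bound.

For the lower bound we follow Chung and Ornstein~\cite{CO}. Cut a path with displacement $q$ at its shortest initial path $w'$ with displacement $q$. The cylinders $[w'\sa]$ are disjoint and the remainder is a loop, so $V(T,q)\ll V(T)$. By~\eqref{eq-exp}, $\lambda(0,\theta)=1+o(|\theta|^p)$, and hence $\phi_n/n^{1/p}\to0$ in probability. Consider the paths of length at most $T/(2r^*)$. By the ergodic theorem, for every $\eps>0$ and all large $T$,
\[
\sum_{|q|\le\eps T^{1/p}}V(T,q)\ge\frac{\mu(\sa)^2}{4r^*}\,T .
\]
Thus $V(T)\ge c\eps^{-1}T^{1-1/p}$ for large $T$, with $c$ independent of $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-loops}]
By Lemma~\ref{lem-V}, there are $c_1,T_0>0$ such that $V(c_1V(T)^2)\le\frac12V(T)$ for $T\ge T_0$. So the loops satisfying
\begin{equation}\label{eq-range}
c_1V(T)^2\le r(w)\le T
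\end{equation}
have mass at least $\frac12V(T)$. Let $\cW_T$ consist of those that have no shorter initial loop satisfying~\eqref{eq-range}. The cylinders $[w\sa]$, $w\in\cW_T$, are disjoint. Every loop satisfying~\eqref{eq-range} has the form $ww'$, where $w\in\cW_T$ and $w'$ is a loop with $r(w')\le T$. Hence $\frac12V(T)\ll\nu(\cW_T)V(T)$, that is, $\nu(\cW_T)\gg1$.

Let $H=\max(2T_0,4C_0)$. We build loops step by step, starting from the empty one. If the current loop $w$ has remaining time $s=t-r(w)>H$, append any element of $\cW_{s/2}$. Otherwise stop. By (W1), the new remaining time lies between $0$ and $s-c_1V(s/2)^2$. Different choices give disjoint cylinders, and each step retains at least a fixed fraction $c_2\in(0,1)$ of the mass.

Put $\gamma=2/p-1$. By Lemma~\ref{lem-V}, the number of steps taken while $s\in(2^j,2^{j+1}]$ is at most
\[
1+\frac{2^j}{c_1V(2^{j-1})^2}=o(2^{j\gamma})\qquad(j\to\infty).
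\]
So the total number of steps is $o(t^\gamma)$, uniformly over the choices. The final loops have total mass at least $\mu(\sa)c_2^{o(t^\gamma)}$, and on their cylinders $r_{|w|}\in[t-H,t+C_0]$.
\end{proof}

\section{Proof of Theorem~\ref{thm-rate}(a)}\label{sec-stable}

By Lemma~\ref{lem-spec}, as $\theta\to0$ and uniformly in $n$,
\begin{equation}\label{eq-char}
\int e^{i\theta\cdot\phi_n}d\mu=\lambda(0,\theta)^n+o(1).
\end{equation}
We first record the consequence used in Theorem~\ref{thm-main}; compare~\cite{AD}.

\begin{lemma}\label{lem-domain}
In case (c) of Theorem~\ref{thm-main}, (S) holds with $p>1$.
\end{lemma}

\begin{proof}
If $\phi\in L^2$, then~\eqref{eq-exp} gives $\lambda(0,\theta)=1-\frac12\varsigma\theta^2+o(\theta^2)$ with $\varsigma$ real, and $\varsigma>0$ by~\eqref{eq-low}. Otherwise, the normalization for i.i.d.\ copies of $\phi$ satisfies $a_n^2/n\to\infty$, and no centring is needed. Since $\lambda(0,\theta)=\int e^{i\theta\phi}d\mu+O(\theta^2)$, the limit of $\lambda(0,\theta/a_n)^n$ is the same as in the i.i.d.\ case. In both cases~\eqref{eq-char} concludes the proof.
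\end{proof}

Now assume (H0) and (S). For $m\ge1$, $h\in\cH$ and a cylinder set $A$, consider the function on $Y$
\begin{align*}
I_m(t,q)&=\sum_n\omega(n/m)L^n\big(1_Ah(r_n-t)1_{\{\phi_n=q\}}\big)\\
&=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\int_\R\hat h(b)e^{-itb-iq\cdot\theta}W_m(L_{b,\theta})1_A\,db\,d\theta .
\end{align*}

\begin{lemma}\label{lem-bulk}
Uniformly on $Y$ and in $q$, we have $|I_m(t,q)|\ll\rho(m)$ for all $t\in\R$, and as $t\to\infty$,
\[
a_t^dI_t(t,q)=\omega(1/r^*)(r^*)^{d/p-1}\Phi\big((r^*)^{1/p}q/a_t\big)\mu(A)\int h+o(1).
\]
\end{lemma}

\begin{proof}
Let $e^{-\Lambda}$ be the characteristic function of the limit law, so that $\Re\Lambda>0$ away from $0$. By (S) and~\eqref{eq-char}, $\lambda(0,\theta/a_n)^n\to e^{-\Lambda(\theta)}$ locally uniformly. Taking continuous logarithms, $t(1-\lambda(0,\theta/a_t))\to\Lambda(\theta)$ locally uniformly. In particular,
\[
1-\lambda(0,\theta)=s^{-1}\big(\Lambda(\theta/|\theta|)+o(1)\big)\quad\text{as }\theta\to0,\qquad\text{where }a_s=1/|\theta| .
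\]
So $1-\lambda(0,\theta)$ stays in a sector $|\arg z|\le\frac\pi2-c$. By Potter's bounds~\cite{BGT}, $m|1-\lambda(0,\theta)|\gg|a_m\theta|^{p/2}$ for small $\theta$ with $|a_m\theta|\ge1$.

Since $r\in L^1$, we have $\lambda(b,\theta)=\lambda(0,\theta)+ibr^*+o(b)$ as $(b,\theta)\to0$. The sector condition gives $|1-\lambda(b,\theta)|\gg|b|+|1-\lambda(0,\theta)|$. By Lemma~\ref{lem-W}, for every $N$,
\[
|W_m(\lambda(b,\theta))|\ll m\big(1+m|b|+|a_m\theta|^{p/2}\big)^{-N},
\]
and the remaining parts of $W_m(L_{b,\theta})$ are $O(m^{-N})$. Integration gives the first claim.

For the second, substitute $b=b'/t$ and $\theta=\theta'/a_t$. The same bound justifies dominated convergence, and
\[
t^{-1}W_t(\lambda(b,\theta))\to\int\omega(s)e^{-s\Lambda(\theta')+isb'r^*}ds .
\]
Integrating this limit against $\hat h(0)e^{-ib'}db'$ gives $(r^*)^{-1}\omega(1/r^*)e^{-\Lambda(\theta')/r^*}\int h$. Fourier inversion in $\theta'$ completes the proof.
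\end{proof}

It remains to control orbits with few steps. As is usual in strong renewal theory~\cite{CD,Be}, we treat separately the orbits that contain one long step.

\begin{lemma}\label{lem-few}
There is $\eps>0$ with the following property. For each $H>0$, uniformly in $q$, in $\delta\in(0,1)$ and in large $t$,
\[
\sum_{n\le\delta t}\mu(|r_n-t|\le H,\ \phi_n=q)\ll\delta\rho(t)+\mu(r>\eps t)M(t).
\]
\end{lemma}

\begin{proof}
Let $\cS_n(s,q)$ be the set of words of length $n$ with $r(w)=s+O(1)$ and $\phi(w)=q+O(1)$. The implied constants are fixed but may increase along the proof. By Lemma~\ref{lem-bulk}, $\sum_{k/2\le n\le k}\mu(\cS_n(s,q))\ll\rho(k)$ uniformly in $s,q$.

Let $\cA$ be a class of words closed under taking subwords, and put
\[
\cA_k(s)=\{w\in\cA:|w|=k,\ r(w)\ge s/3\}.
\]
For large $s$ and $3k/2\le n\le2k$, every word in $\cS_n(s,q)\cap\cA$ begins or ends with a word in $\cA_k(s)$. The rest of the word has length in $[k/2,k]$. By (W1) and (W2),
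\begin{equation}\label{eq-split}
\sum_{3k/2\le n\le2k}\mu(\cS_n(s,q)\cap\cA)\ll\rho(k)\,\mu(\cA_k(s)).
\end{equation}
Below, $k$ runs through the integers $\lceil(5/4)^j\rceil$, $j\ge0$, for which these ranges cover all $n\ge2$.

First let $\cA$ consist of all words. Markov's inequality gives $\mu(\cA_k(s))\ll k/s$. So for large $s\le t$,
\begin{equation}\label{eq-weighted}
\sum_nn\,\mu(\cS_n(s,q))\ll1+\sum_{k\le s}k\rho(k)\frac ks\ll M(t).
\end{equation}
The bound by $M(t)$ holds for the remaining $s\le t$ too, because $n\le s+O(1)$.

Fix an integer $N\ge d/p+2$, put $\eps=1/(9N)$, and call a symbol $\sa$ \emph{long} if $r(\sa)>\eps t$. Suppose that $w\in\cS_n(t,q)$ contains a long symbol $\sa$. Replace it by a connecting word from (W3). The new word $\tilde w$ lies in $\cS_{|\tilde w|}(t-r(\sa),q-\phi(\sa))$, and $\mu(w)\ll\mu(\sa)\mu(\tilde w)$. Given $\sa$ and $\tilde w$, there are $O(|\tilde w|)$ possibilities for $w$. By~\eqref{eq-weighted}, all such words together have measure $O(\mu(r>\eps t)M(t))$.

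Now let $\cA$ consist of the words with no long symbol. Call a word \emph{minimal} if $r(w)\ge\eps t$ and no shorter initial word has this property. A minimal word in $\cA$ has $r(w)\le2\eps t+2C_0$. So for large $t$, each word in $\cA_k(t)$ begins with $N$ consecutive minimal words. The minimal words of length at most $k$ define disjoint subsets of $\{r_k\ge\eps t\}$, and so have total measure $O(k/t)$. By (W2), $\mu(\cA_k(t))\ll(k/t)^N$. By~\eqref{eq-split} and Potter's bounds, the words in $\cA$ contribute at most
\[
C\sum_{k\le\delta t}\rho(k)(k/t)^N\ll\rho(t)\sum_{k\le\delta t}k/t\ll\delta\rho(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rate}(a)]
Let $\delta<1/r^*$ and choose $0\le\omega\le1$ with $\omega=1$ on $[\delta,2]$. By approximation from above and below, the limit in Lemma~\ref{lem-bulk} holds for all $h\in C_c(\R)$. For large $t$, no $n>2t$ contributes to $U_{A,B}(h;t,q)$. Hence $U_{A,B}(h;t,q)-\int_BI_t(t,q)\,d\mu$ is bounded by a multiple of the sum in Lemma~\ref{lem-few}. Regular variation gives $M(t)\ll M(\eps t)$ and $\rho(\eps t)\ll\rho(t)$, so (T) implies $\mu(r>\eps t)M(t)=o(\rho(t))$. Let $t\to\infty$ and then $\delta\to0$.
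\end{proof}

\section{Proof of Theorems~\ref{thm-sharp} and~\ref{thm-rate}(b)}\label{sec-ex}

Both examples are Bernoulli shifts on which $(r,\phi)$ depends only on the first symbol. Both contain symbols $\sa,\sa'$ with values $(1,0)$ and $(\sqrt2,0)$, and in both the values of $\phi$ generate $\Z^d$.

This implies (H0)(ii). Indeed, a solution $v$ satisfies $L_{b,\theta}^nv=v$. The contraction $L_{b,\theta}^n$ of $L^1$ maps functions of the first $n$ symbols to constants, so $v$ is constant. Then $e^{ibr+i\theta\cdot\phi}\equiv1$, which forces $(b,\theta)=0$.

Put $R_\eta=[\sa]\times\{0\}\times[0,\eta]$ for $\eta\in(0,1]$, and $C_\eta(t)=\mu_\psi(R_\eta\cap\psi_t^{-1}R_\eta)$. If a symbol $\sd$ has value $(T,0)$, then the word $\sa\sd\sa$ shows that
\begin{equation}\label{eq-atom}
C_\eta(T+1)\ge\eta\,\mu(\sa)^2\mu(\sd).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Let $\gamma=2/p-1$. For integers $4\le x_1<x_2<\cdots$, chosen below, put
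\[
t_k=4^{k-1}x_k^p,\qquad m_k=4^{-k}x_k^{1-p}.
\]
Then $x_k=4t_km_k$, $\ t_km_k^2\ge16^{-k}t_k^\gamma$, and $m_k\le\sum_{j\ge k}m_j\le2m_k$. Besides $\sa,\sa'$, take
\begin{itemize}
\item symbols $\ssb_k$ with value $(1,x_k)$ and probability $4^{-k}x_k^{-p}=m_k/x_k$;
\item symbols $\sd_k$ with value $(t_k,0)$ and probability $4^{-k}t_k^{-1}e^{-\kappa(t_k)}$;
\item symbols $\sa_\pm$ with values $(1,\pm1)$.
\end{itemize}
The $\ssb_k,\sd_k$ have total probability at most $\frac16$, and $\sum m_k\le\frac13$. So we can give $\sa,\sa',\sa_\pm$ positive probabilities with $\mu(\sa_-)-\mu(\sa_+)=\sum m_k$. Then $\int\phi\,d\mu=0$, and the required moments are finite.

We bound $C_1(t_k-2)$ for $k\ge2$. If $|r_n-(t_k-2)|\le1$, then no $\sd_j$ with $j\ge k$ has occurred, and so $t_k/(2t_{k-1})\le n\le t_k$. Let $\tilde\phi$ be obtained from $\phi$ by setting it to zero on the $\ssb_j$ with $j\ge k$. It takes values in $[-1,x_{k-1}]$, and its mean lies in $[-2m_k,-m_k]$. If $\phi_n=0$, then either $\tilde\phi_n=0$ or $\tilde\phi_n\le-x_k\le-4nm_k$. In both cases $\tilde\phi_n$ differs from its mean by at least $nm_k$. By Hoeffding's inequality,
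\[
C_1(t_k-2)\le2t_k\exp\Big(-\frac{t_k^\gamma}{16^k\,t_{k-1}(x_{k-1}+1)^2}\Big).
\]
Since $\kappa(s)=o(s^\gamma)$, we can choose the $x_k$ inductively so large that the right side is at most $\mu(\sd_k)/k$. By~\eqref{eq-atom}, $C_1(t_k+1)/C_1(t_k-2)\to\infty$.

Suppose that~\eqref{eq-box} holds. Up to null sets,
\[
\psi_{t+1/2}^{-1}\big([\sa]\times\{0\}\times[\tfrac12,1]\big)=\psi_t^{-1}R_{1/2}.
\]
Hence $u(t+\frac12)/u(t)\to1$, and so $C_1(t+3)/C_1(t)\to1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rate}(b)]
Choose $t_k\ge2$ increasing so fast that $\rho(t_{k+1})\le\frac12\rho(t_k)$ and that $\sum t_k\rho(t_k)$ is less than the mass of the given law at $0$. Split this mass between $\sa$, $\sa'$ and symbols $\sd_k$ with value $(t_k,0)$ and probability $\rho(t_k)$. For every other $q$ in the support, take one symbol with value $(1,q)$. Then (H0) and (S) hold, $\mu(r>t)\ll\rho(t)$, and $M$ is bounded.

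Lemmas~\ref{lem-bulk} and~\ref{lem-few} give $C_1(t)\ll\rho(t)$. If~\eqref{eq-box} holds, then $u(t)\ll\rho(t)$. It follows that $\limsup_kC_\eta(t_k+1)/\rho(t_k)\le C\eta^2$, with $C$ independent of $\eta$. For small $\eta$ this contradicts~\eqref{eq-atom}.
\end{proof}

\appendix
\section{Standard facts used in Section~\ref{sec-spec}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem-spec}]
By dominated convergence, $\xi\mapsto e_\xi$ is continuous in $\|\cdot\|_*$, and so is its partial derivative in the direction of an integrable coordinate. These properties pass to $L_\xi$.

On an $n$-cylinder, $\prod_{j<n}e_\xi\circ F^j$ is $e^{i(\xi\cdot x_0)r_n}$ times a constant of modulus at most $1$. So (W1) and (W2) give
\[
\|L_\xi^nv\|\ll\vartheta^n\|v\|+\|v\|_1,
\]
locally uniformly in $\xi$. The unit ball of $\B$ is compact in $L^1$. By Hennion's theorem~\cite{H}, the essential spectral radius of $L_\xi$ is at most $\vartheta$. Thus if $I-L_\xi$ is not invertible, then $L_\xi v=v$ for some $v\neq0$. By~\eqref{eq-energy}, $e^{i\xi\cdot X}v=v\circ F$. By ergodicity $|v|$ is constant, so $\xi$ is resonant.

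For $\xi=0$ the same argument shows that $v$ is constant, and bounded powers exclude a Jordan block. The remaining assertions follow by perturbing a simple isolated eigenvalue.
\end{proof}

Finally we justify the approximation by elements of $\cH$. Let $k(s)$ be the multiple of $s^{-4}\sin^4s+(s+1)^{-4}\sin^4(s+1)$ with integral $1$. Then $k\in\cH$ and $k(s)\asymp(1+s^2)^{-2}$. Put $k_\eta(s)=\eta^{-1}k(s/\eta)$. For $h\in C_c(\R)$ we have $h*k_\eta\in\cH$, and $\sup|h*k_\eta-h|/k\to0$ as $\eta\to0$. So for small $\eta$, the function $h$ lies between $h*k_\eta-\eps k$ and $h*k_\eta+\eps k$.

\end{document}
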